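# HIROTA INTEGRABILITY AND EXTENDED SUPERSYMMETRY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from super-gauge invariance, with no bilinear form assumed, we classify the supersymmetric evolution equations whose $N$ super-soliton solutions come from one polynomial $\tau$ function with arbitrary odd parameters. The order of the equation and the number $\mathcal N$ of supersymmetries are arbitrary. For $\mathcal N\ge2$ we require invariance under reflection of each odd coordinate. Apart from trivial extensions of ordinary equations, the only such equations are the flows of the $\mathcal N=1$ Manin–Radul–Mathieu hierarchy and of the $\mathcal N=2$ KdV hierarchy with $\alpha=-2$. Thus at most two supersymmetries can take part in the interaction. For both hierarchies and every $N$, the coefficients of $\tau$ are products of two Pfaffians. We also show that the Lax integrable supersymmetric Sawada–Kotera equation of Tian and Liu has no three super-soliton solution of this kind.

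## I. Introduction

The KdV equation has Lax integrable supersymmetric (SUSY) extensions with $\mathcal N=1$ [1,2] and $\mathcal N=2$ [3,4], and the Sawada–Kotera equation has one with $\mathcal N=1$ [5]. Pfaffian solutions of the $\mathcal N=1$ KdV equation are known from Darboux transformations [6]. Homogeneous $\mathcal N=1$ evolution equations of positive weight have been classified by their symmetries [7]. Less is known about Hirota's test, which asks for a $\tau$ function that is polynomial in $N$ exponentials with unconstrained parameters.

Bilinear forms for SUSY KdV go back to McArthur and Yung [8]. Carstea [9] derived the $\mathcal N=1$ super-Hirota operators from gauge invariance and obtained $N$ super-solitons under the constraint $k_i\zeta_j=k_j\zeta_i$. He found none without it for $N\ge3$, and raised the question of how Hirota and Lax integrability are related. Carstea, Ramani and Grammaticos [10] removed the constraint for SUSY KdV by dressing the odd parameters.

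The closest work to ours is that of Delisle and Jaouadi [11]. They derived the three-soliton conditions for the $\mathcal N=1$ bilinear equations $\mathbf S_xP(\mathbf D_x,\mathbf D_t)\tau\bullet\tau=0$ and obtained a SUSY counterpart of Hietarinta's list [12]. The $\mathcal N=2$ equations have been treated with several $\tau$ functions [13–15].

We remove the restrictions to bilinear equations, to $\mathcal N=1$ and to three solitons.

- Theorem 1 shows that three super-solitons allow only one nontrivial dependence on the odd parameters, namely the dressing of [10]. For evolution equations, at most two supersymmetries can carry it, and it forces the KdV phase shift.
- Theorem 2 constructs the $N$ super-solitons in the two remaining cases, for all $N$ and all flows. Its $\mathcal N=1$ solutions are essentially those of [6,10]. We have not found the $\mathcal N=2$ formula in the literature.
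- Theorem 3 is the resulting classification.

The ideas of crossing, factorization and fusion come from $S$-matrix theory [16] and its classical counterpart for Toda solitons [17]. We also use the symbolic calculus for superfields of [7].

Section II recalls the ordinary theory and Section III defines the class of equations. Section IV determines the possible interactions. Section V gives the classification and examples. Theorem 2 is proved in the two appendices.

## II. Standard bilinear formalism

Put $W=2\log\tau$ and $u=W_{xx}$. The KdV equation then integrates to
$$\tau^{-2}(\mathbf D_x\mathbf D_t+\mathbf D_x^4)\tau\bullet\tau=W_{xt}+W_{xxxx}+3W_{xx}^2=0 .$$
Hirota's solution [18] is
$$\tau=\sum_{S\subset\{1,\dots,N\}}\ \prod_{i<j\in S}A_{ij}\ \prod_{i\in S}z_ie^{k_ix+\omega_it},\tag{2.1}$$
with arbitrary amplitudes $z_i$, with $\omega_i=-k_i^3$, and with
$$A_{ij}=r_{ij}^2,\qquad r_{ij}=\frac{k_i-k_j}{k_i+k_j}.$$
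The Sawada–Kotera equation [19], with $\omega=-k^5$, and the Hirota–Satsuma shallow water equation [20], with $\omega=k/(k^2-1)$, have solutions of the same form. Their factors are
$$A_{ij}=r_{ij}^2\,\frac{k_i^2-k_ik_j+k_j^2-\beta}{k_i^2+k_ik_j+k_j^2-\beta},\tag{2.2}$$
with $\beta=0$ and $\beta=3$ respectively.

Only second and higher derivatives of $W$ occur in these equations, so $\tau$ may be multiplied by the exponential of any affine function. Among bilinear expressions, this gauge invariance characterizes the Hirota operators [21] and their SUSY versions [9]. We keep the invariance and give up bilinearity.

## III. Supersymmetry

We work in the superspace $(x,t,\theta_1,\dots,\theta_{\mathcal N})$, with
$$D_a=\partial_{\theta_a}+\theta_a\partial_x,\qquad D_aD_b+D_bD_a=2\delta_{ab}\partial_x .$$
For $I=\{a_1<\dots<a_r\}$ put $D_I=D_{a_1}\cdots D_{a_r}$. Let $\tau$ be an even superfield and $W=2\log\tau$.

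We consider equations $E[W]=0$, where $E$ is a polynomial in the derivatives $\partial_x^i\partial_t^jD_IW$, with constant complex coefficients and no constant term. We make three assumptions.

**(H1)** Only derivatives with $i+j+|I|\ge2$ occur. Hence $E$ is unchanged when an affine function of $x,t,\theta_a$ is added to $W$.

**(H2)** Every monomial contains each $D_a$ an even number of times. This is invariance under $\theta_a\to-\theta_a$. For $\mathcal N=1$ it says only that $E$ is even.

**(H3)** The linear part, which by (H2) has the form $E_1(\partial_x,\partial_t)W$, satisfies $E_1(k,\omega)=k^hQ(k,\omega)$ with $Q$ irreducible of degree at least two.

The dispersion curve is $V=\{Q=0\}$. An *evolution equation* is one of the form $W_{xxt}=K[W]$, with no $t$ derivatives in $K$. In that case $E_1=k^2(\omega-\Omega(k))$ for a polynomial $\Omega$.

The following equations take the required form after we apply $D$ (for $\mathcal N=1$) or $D_1D_2$ (for $\mathcal N=2$). This does not affect soliton solutions, since $D_a^2=\partial_x$ is invertible on generic exponentials.

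- Every $\mathcal N=1$ polynomial evolution equation for a fermionic superfield $\Phi=\mathrm{const}\cdot DW_x$ whose linear part has order at least two. Examples are the Manin–Radul–Mathieu and Tian–Liu equations,
$$\Phi_t+\Phi_{xxx}+3(\Phi D\Phi)_x=0,\tag{3.1}$$
$$\Phi_t+\Phi_{xxxxx}+5\Phi_{xxx}D\Phi+5\Phi_{xx}D\Phi_x+5\Phi_x(D\Phi)^2=0.\tag{3.2}$$
- The $\mathcal N=2$ family of Laberge and Mathieu, with $\Phi=\mathrm{const}\cdot D_1D_2W$,
$$\Phi_t=-\Phi_{xxx}+3(\Phi D_1D_2\Phi)_x+\tfrac12(\alpha-1)(D_1D_2\Phi^2)_x+3\alpha\Phi^2\Phi_x .\tag{3.3}$$
It is Lax integrable for $\alpha=-2,1,4$ [3,4].
- The equations $\tau^{-2}\mathbf S_xP(\mathbf D_x,\mathbf D_t)\tau\bullet\tau=0$ of [9,11], with $P$ odd, irreducible and nonlinear.

For $p_i=(k_i,\omega_i)\in V$ and odd constants $\zeta_i^a$, put
$$\eta_i=k_ix+\omega_it+\sum_a\theta_a\zeta_i^a,\qquad e_i=e^{\eta_i},\qquad \Lambda_i^a=D_a\eta_i=\zeta_i^a+\theta_ak_i .$$

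*Definition.* The equation *has $N$ super-solitons* if, for generic $p_i\in V$ and independent $\zeta_i^a$, it has a solution
$$\tau=\sum_{S\subset\{1,\dots,N\}}\mathcal A_S\prod_{i\in S}z_ie_i,\qquad \mathcal A_\emptyset=\mathcal A_{\{i\}}=1,\tag{3.4}$$
valid for all amplitudes $z_i$. The $\mathcal A_S$ may be any even functions of $\theta$, $p_i$ and $\zeta_i$.

On $e_i$, the operator $\partial_x^l\partial_t^jD_I$ acts as multiplication by $k_i^l\omega_i^j\Lambda_i^{a_1}\cdots\Lambda_i^{a_r}$. The *symbol* of a differential polynomial that is homogeneous of degree $n$ is the coefficient of $\prod_{i=1}^nz_ie_i$ in its value at $W=\sum z_ie_i$. For polynomials without $t$ derivatives, this gives a bijection onto the polynomials in $(k_i,\Lambda_i^a)$ that are symmetric in the labels $i$.

## IV. Super-soliton interactions

Since $V$ is not a line, $V+V$ is dense in the plane. Hence $E_1(p_1+\dots+p_n)\ne0$ generically for $n\ge2$. Also $E_1(2p)\not\equiv0$ on $V$, since $2V=V$ would make $Q$ homogeneous.

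A *wave* is an even function $\varepsilon=\rho(\theta)e^{kx+\omega t}$ with $(k,\omega)\in V$. Given waves $\varepsilon_i$, consider
$$\tau=1+\sum_iz_i\varepsilon_i+\sum_{|S|\ge2}z_S\tau_S,\qquad z_S=\prod_{i\in S}z_i,$$
where $\tau_S$ has the same dependence on $x,t$ as $\prod_{i\in S}\varepsilon_i$. The coefficient of $z_S$ in $E$ equals $2E_1(\sum_{i\in S}p_i)\tau_S$ plus terms built from smaller sets. Its vanishing therefore determines $\tau_S$ **uniquely**, as a symmetric multilinear differential expression in the waves. We denote this expression by $\langle\varepsilon_1,\dots,\varepsilon_n\rangle$.

In particular $\langle e_1,\dots,e_n\rangle=\mathcal A_{1\dots n}e_1\cdots e_n$, where $\mathcal A_{1\dots n}$ is rational in the $p_i$ and polynomial in the $\Lambda_i^a$. If $E_2$ is the symbol of the quadratic part of $E$, then
$$\mathcal A_{12}=1-\frac{2E_2}{E_1(p_1+p_2)} .\tag{4.1}$$
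By (H2),
$$\mathcal A_{12}=\sum_IC_I(p_1,p_2)\prod_{a\in I}s_a,\qquad s_a=\Lambda_1^a\Lambda_2^a .\tag{4.2}$$
Symmetry gives $C_I(p_2,p_1)=(-1)^{|I|}C_I(p_1,p_2)$. We write $A=C_\emptyset$ for the ordinary phase factor. We call the direction $a$ *active* if $C_{\{a\}}\ne0$.

*Lemma.* Suppose the equation has $N$ super-solitons, with $N\ge2$. Then $V=-V$, and
$$A(p_1,-p_2)\,A(p_1,p_2)=1,\tag{4.3}$$
$$\langle e_1,\dots,e_N\rangle=e_N\,\langle\mathcal A_{1N}e_1,\dots,\mathcal A_{N-1,N}e_{N-1}\rangle.\tag{4.4}$$

**Proof.** By (H1), $\tau/(z_Ne_N)$ is a solution, and it is affine in $1/z_N$. Setting $1/z_N=0$ gives a solution $1+\sum_{i<N}z_i\mathcal A_{iN}e_i+\cdots$. Uniqueness then gives (4.4).

Next keep only two solitons and put all $\zeta_i^a=0$, so that every $s_a$ vanishes. Then
$$\frac{\tau}{z_2e_2}=1+z_1Ae_1+z_2^{-1}e_2^{-1}+z_1z_2^{-1}e_1e_2^{-1}.$$
The equation at order $z_2^{-1}$ gives $-p_2\in V$. At order $z_1z_2^{-1}$ it gives $\langle Ae_1,e_2^{-1}\rangle=e_1e_2^{-1}$, which is (4.3). ∎

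***Theorem 1.*** *Suppose an equation satisfying (H1)–(H3) has three super-solitons.*

*(a) Its interaction factor is*
$$\mathcal A_{12}=A\prod_{a\ \mathrm{active}}\Big(1-\frac{2\Lambda_1^a\Lambda_2^a}{k_1-k_2}\Big).\tag{4.5}$$

*(b) If $E_1$ has multiplicity at most three at the origin, at most two directions are active.*

*(c) Assume in addition that $Q=\ell(k)(\omega-\Omega(k))$, where $\Omega$ is rational with denominator $\ell$ and $\ell(0)\ne0$. If some direction is active, then $A=r_{12}^2$.*

The hypotheses on $E_1$ in (b) and (c) hold for every evolution equation.

**Proof of (a).** By (4.4), the expression
$$e_3\langle\mathcal A_{13}e_1,\mathcal A_{23}e_2\rangle\tag{4.6}$$
is symmetric under $2\leftrightarrow3$. We extract two scalar equations from this symmetry.

Put $c_b=C_{\{b\}}/A$. Fix a direction $a$ and a set $J$ of directions with $a\notin J$. Set $\zeta_2^b=\zeta_3^b=0$ for $b\ne a$, and set $\zeta_1^b=0$ for $b\notin J\cup\{a\}$. Let $\bar e_i$ be $e_i$ with only $\zeta_i^a$ retained, and let $\pi=\prod_{b\in J}\theta_b\zeta_1^b$.

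For $b\ne a$ and $j=2,3$ we have $\Lambda_1^b\Lambda_j^b=-k_j\theta_b\zeta_1^b$ and $\Lambda_2^b\Lambda_3^b=0$. Writing $\Lambda=\Lambda^a$ and $c=c_a$, we obtain
$$\langle\pi\bar e_1,\bar e_j\rangle=\pi\,u_{1j}\,e^{\hat c_{1j}\Lambda_1\Lambda_j}\,\bar e_1\bar e_j,\qquad \langle\bar e_2,\bar e_3\rangle=A_{23}\,e^{c_{23}\Lambda_2\Lambda_3}\,\bar e_2\bar e_3 .$$
Here $u_{12}(1+\hat c_{12}s_a)$ is (4.2) evaluated at $s_b=-k_2$ for $b\in J$ and at $s_b=0$ for the other $b\ne a$. We shall use only sets $J$ for which $u\ne0$.

Since $D_a(\Lambda_i\Lambda_3)=k_i\Lambda_3-k_3\Lambda_i$, the two arguments in (4.6) have affine phases, with
$$\Lambda_1'=(1-k_3\hat c_{13})\Lambda_1+k_1\hat c_{13}\Lambda_3,\qquad \Lambda_2'=(1-k_3c_{23})\Lambda_2+k_2c_{23}\Lambda_3 .$$
The part of (4.6) proportional to $\pi$ is thus $\pi\,u_{12}u_{13}A_{23}\,e^F\,\bar e_1\bar e_2\bar e_3$, where
$$\begin{aligned}F={}&\hat c_{13}\Lambda_1\Lambda_3+c_{23}\Lambda_2\Lambda_3+\hat c_{12}\Lambda_1'\Lambda_2'\\
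={}&\hat c_{12}(1-k_3\hat c_{13})(1-k_3c_{23})\,\Lambda_1\Lambda_2+\big[\hat c_{13}+k_2\hat c_{12}c_{23}(1-k_3\hat c_{13})\big]\Lambda_1\Lambda_3\\
&+\big[c_{23}-k_1\hat c_{12}\hat c_{13}(1-k_3c_{23})\big]\Lambda_2\Lambda_3 .\end{aligned}$$
Compare $F$ with its image under $2\leftrightarrow3$, using $c_{32}=-c_{23}$. The coefficients of $\Lambda_2\Lambda_3$ and $\Lambda_1\Lambda_3$ give
$$\hat c_{12}\hat c_{13}\,\big[2+(k_2-k_3)c_{23}\big]=0,\tag{4.7}$$
$$c_{23}(\hat c_{12}-\hat c_{13})+\hat c_{12}\hat c_{13}\big[1+(k_2-k_3)c_{23}\big]=0.\tag{4.8}$$

For $J=\emptyset$ we have $\hat c=c$. Equation (4.7) then shows that each $c_a$ is either $0$ or $2/(k_2-k_1)$.

It remains to prove that $C_I=A\prod_{b\in I}c_b$ for all $I$. Suppose not, and take a minimal $I$ for which
$$\delta=C_I-A\prod_{b\in I}c_b\ne0 .$$
Then $n=|I|\ge2$. For $a\in I$ and $J=I\setminus\{a\}$, minimality gives
$$u=A\prod_{b\in J}(1-k_2c_b)\ne0,\qquad \hat c-c_a=(-k_2)^{n-1}\delta/u\ne0 .$$
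If $c_a=0$, then (4.7) gives $\hat c=0$, a contradiction. So all directions in $I$ are active, $c=2/(k_2-k_1)$, and $u=A\,r_{12}^{1-n}$.

Now (4.8) says that either $\hat c=0$ or $1/\hat c_{13}-1/\hat c_{12}=(k_3-k_2)/2$. In the second case $\hat c_{12}=2/(k_2-\lambda(p_1))$ for some function $\lambda$. In both cases
$$\frac{uc}{\delta}=(-k_2)^{n-1}\frac{c}{\hat c-c}=(-k_2)^{n-1}\big[\nu(p_1)(k_2-k_1)-1\big],$$
with $\nu=0$ or $\nu=1/(\lambda-k_1)$ respectively.

Under $1\leftrightarrow2$, the functions $u$, $c$, $\delta$ acquire the signs $(-1)^{n-1}$, $-1$, $(-1)^n$. So the left side is symmetric, and
$$\nu(p_1)k_2^n-\big[k_1\nu(p_1)+1\big]k_2^{n-1}=\nu(p_2)k_1^n-\big[k_2\nu(p_2)+1\big]k_1^{n-1}.$$
Fix two generic values of $p_2$. It follows that both $\nu(p_1)$ and $k_1\nu(p_1)+1$ are linear combinations of $k_1^n$ and $k_1^{n-1}$. This is impossible for $n\ge2$, and (a) is proved.

**Proof of (b).** Let $\mu$ be the order of vanishing of $A$ along $p_1=p_2$. It is even, because $A$ is symmetric. By (4.1), every $C_I$ is regular at a generic point of this diagonal. Hence (4.5) shows that at most $\mu$ directions are active.

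By (4.3), $A$ has a pole of order $\mu$ along $p_1+p_2=0$. Near that curve, $p_1+p_2=\epsilon v+O(\epsilon^2)$ with $v$ tangent to $V$ at $p_1$. The direction of $v$ varies with $p_1$, so the order of vanishing of $E_1(p_1+p_2)$ equals the multiplicity of $E_1$ at the origin. Therefore $\mu\le3$, and so $\mu\le2$.

**Proof of (c).** Now $A$ is a rational function of $k_1,k_2$, and $\Omega$ is odd. Suppose $A$ has a pole along an irreducible curve $\Gamma$ other than $k_1+k_2=0$. We note four facts.

- Neither $k_1$ nor $k_2$ is constant on $\Gamma$. Otherwise (4.3) and symmetry would make $\Gamma$ both a zero and a pole.
- By (4.1), it follows that $p_1+p_2\in V$ on $\Gamma$.
- This sum is not constant on $\Gamma$. Otherwise $V=-V$ would be invariant under a nonzero translation, and would be a line.
- $\Gamma$ is not the diagonal, since $E_1(2p)\not\equiv0$.

Take an active direction $a$. Put $\theta=\theta_a$ and $\zeta=\zeta_1^a$, and set all other odd constants to zero. By (4.5), interaction with a soliton $j$ without odd parameters multiplies a wave of wave number $k$ by $A(k,k_j)$. It multiplies the $\theta\zeta$ component by the further factor $R(k,k_j)=(k+k_j)/(k-k_j)$.

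By (4.4), the coefficient of $z_1z_2$ in the three-soliton $\tau$ function is $A_{12}\chi$, where
$$\chi=\Big[1+R_{12}\theta\zeta+z_3e_3\,A_{13}A_{23}\big(1+R_{12}R_{13}\theta\zeta\big)\Big]e^{(k_1+k_2)x+(\omega_1+\omega_2)t}.$$
The coefficient of $z_1z_2$ in $E$ is
$$2A_{12}\,E'\Big(\frac{\chi}{1+z_3e_3}\Big)+\text{terms regular on }\Gamma,$$
where $E'$ is the linearization about soliton 3. Divide by $A_{12}$ and restrict to a generic point of $\Gamma$, with $k_3$ generic. We find that $\chi/(1+z_3e_3)$ solves the linearized equation.

The $z_3^0$ term of $\chi$ is a wave $\varepsilon$ of momentum $p_1+p_2$. By uniqueness, the $z_3$ term of $\chi$ equals $\langle\varepsilon,e_3\rangle$. That is,
$$A_{13}A_{23}\big(1+R_{12}R_{13}\theta\zeta\big)=A(k_1+k_2,k_3)\big(1+R_{12}R(k_1+k_2,k_3)\theta\zeta\big).$$
Hence $R(k_1,k_3)=R(k_1+k_2,k_3)$, which forces $k_2=0$ on $\Gamma$. This is a contradiction.

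So the only pole of $A$ is $k_1+k_2=0$, and by (4.3) its only zero is $k_1=k_2$. Both have order $\mu$, and $\mu=2$ by the proof of (b). Thus $A$ is a constant multiple of $r_{12}^2$.

Finally let $k_1\to0$. By (H1), the $\Lambda$-free part of $E_2$ is $O(k_1^2)$. The denominator in (4.1) has only a simple zero, because $\Omega'(k_2)\not\equiv\Omega'(0)$. So $A\to1$ and the constant is $1$. ∎

## V. Hirota integrable SUSY evolution equations

Define the even, antisymmetric matrices
$$X^a_{ij}=\frac{k_i-k_j-2\Lambda_i^a\Lambda_j^a}{k_i+k_j},\qquad a=1,2 .$$
When $\mathcal N=1$, put $X^2_{ij}=r_{ij}$. Let $\mathrm{Pf}_S(X)$ be the Pfaffian of $(X_{ij})_{i,j\in S}$. If $|S|$ is odd, the matrix is first bordered antisymmetrically with a last column of ones.

***Theorem 2.*** *Let $\mathcal N=1$ or $2$, and let $\Omega$ be an odd polynomial. There is a differential polynomial $K_\Omega$, of degree at most $\deg\Omega$, without $t$ derivatives and satisfying (H1), with the following property. For every $N$ and arbitrary $\zeta_i^a$, the function (3.4) with $\omega_i=\Omega(k_i)$ and*
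$$\mathcal A_S=\mathrm{Pf}_S(X^1)\,\mathrm{Pf}_S(X^2)\tag{5.1}$$
*solves $D_1W_t=K_\Omega[W]$. Equivalently,*
$$\mathcal A_S=\prod_{i<j\in S}r_{ij}^2\ \exp\Bigg(-\frac{2\sum_a\Lambda_i^a\Lambda_j^a}{k_i-k_j}\prod_{m\in S\setminus\{i,j\}}\frac1{r_{im}r_{jm}}\Bigg).\tag{5.2}$$

The proof is in Appendices 1 and 2. Applying $D_1\partial_x$ gives an evolution equation satisfying (H1) and (H2). We call it the $\Omega$ flow.

***Theorem 3.*** *For any $\mathcal N$, an evolution equation satisfying (H1)–(H3) has $N$ super-solitons for all $N$ if and only if it is one of the following, up to renumbering the $\theta_a$.*

*(i) A trivial extension: $K$ contains no $D_a$, and the ordinary equation $W_{xxt}=K$ has solutions (2.1) for all $N$.*

*(ii) An $\Omega$ flow with $\mathcal N=1$, that is, a flow of the hierarchy of (3.1).*

*(iii) An $\Omega$ flow with $\mathcal N=2$, that is, a flow of the hierarchy of (3.3) with $\alpha=-2$.*

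*In (ii) and (iii), any remaining $\theta_a$ enter only as parameters.*

**Proof.** Sufficiency follows from Theorem 2, since the terms $\theta_b\zeta_i^b$ in unused directions can be absorbed into the $z_i$.

For necessity, note that (4.4) determines all $\mathcal A_S$ recursively from $\mathcal A_{12}$. In turn, $\Omega$ and the $\mathcal A_S$ determine $K$. Indeed, the coefficient of $z_1\cdots z_N$ in the equation expresses the symbol of the degree $N$ part of $K$ through the parts of lower degree.

If no direction is active, Theorem 1 gives $\mathcal A_{12}=A$, and hence $\mathcal A_S=\prod A_{ij}$. By induction, no symbol of $K$ contains a $\Lambda$. This is case (i).

Otherwise, Theorem 1 gives $\mathcal A_{12}=X^1_{12}X^2_{12}$, with one or two active directions, and $\Omega$ is odd. The coefficients (5.1) obey the recursion (4.4), by (A1.4). They are therefore the coefficients of our equation, which must be the $\Omega$ flow. The two hierarchies are identified below. ∎

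*SUSY KdV of Manin–Radul–Mathieu*

Give $\partial_x$ weight $1$ and $D_a$ weight $1/2$. For $\Omega=-k^3$, the polynomial $K_\Omega$ has weight $7/2$. When $\mathcal N=1$, its only possible nonlinear term is $W_{xx}DW_x$.

By (A1.1), the coefficient of $z_1z_2e_1e_2$ in $DW$ is $-4(k_2\Lambda_1+k_1\Lambda_2)/(k_1+k_2)$. The operator $\partial_t+\partial_x^3$ multiplies it by $3k_1k_2(k_1+k_2)$. Hence
$$DW_t+DW_{xxx}+3W_{xx}DW_x=0,$$
which is (3.1) for $\Phi=DW_x$.

Under the constraint of [9], all $\Lambda_i\Lambda_j$ vanish and (5.2) reduces to Hirota's coefficient. The sign of $\Lambda_1\Lambda_2$ in our $\mathcal A_{12}$ agrees with [10,11] and is opposite to the one printed in [9].

*$\mathcal N=2$ SUSY KdV*

Put $\Phi=D_1D_2W$. Then $D_1\Phi\,D_2\Phi=D_1W_x\,D_2W_x$, and the flow with $\Omega=-k^3$ reads $\Phi_t=-D_2K_\Omega$. By (A1.1), the coefficient of $z_1z_2e_1e_2$ in $\Phi$ is
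$$-4\big(\Lambda_1^1\Lambda_2^2+\Lambda_2^1\Lambda_1^2\big).$$
This fixes the quadratic terms. By weight and parity, the only possible higher term of $K_\Omega$ is $\Phi^2D_1W_x=-\frac13D_2\Phi^3$. Thus
$$\Phi_t+\Phi_{xxx}+3(D_1\Phi\,D_2\Phi)_x+\kappa(\Phi^3)_x=0.\tag{5.3}$$

To find $\kappa$, keep in the coefficient of $\prod_{i\in S}z_ie_i$ only the top monomial $\prod_{i\in S}\Lambda_i^1\Lambda_i^2$. The terms of $D_a\tau$ and $D_a\Phi$ have degrees of opposite parity in $\Lambda^1$ and $\Lambda^2$, so they do not contribute. In particular, $\Phi$ reduces to $2D_1D_2\tau/\tau$. With $y_{ij}=1/(k_i+k_j)$, the top coefficients are:

| $S$ | $\tau$ | $D_1D_2\tau$ | $\Phi$ |
|---|---|---|---|
| $\{1\}$ | $0$ | $1$ | $2$ |
| $\{1,2\}$ | $-4y_{12}^2$ | $0$ | $0$ |
| $\{1,2,3\}$ | $0$ | $-4(y_{12}+y_{13}+y_{23})^2$ | $-32(k_1+k_2+k_3)\,y_{12}y_{13}y_{23}$ |

On the last row, $\partial_t+\partial_x^3$ acts as multiplication by $3/(y_{12}y_{13}y_{23})$. So (5.3) gives $-96+48\kappa=0$. With $\kappa=2$, equation (5.3) is exactly (3.3) for $\alpha=-2$.

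No other member of (3.3) has three super-solitons. For $\Phi=\gamma D_1D_2W$, its quadratic terms are proportional to
$$\gamma\big[(\alpha+2)W_{xx}D_1D_2W-(\alpha-1)D_1W_x\,D_2W_x\big]_x .$$
Applying $D_1D_2$ produces $3\gamma(D_aW_x\,D_aW_{xx})_x$ for both values of $a$, so both directions are active. Theorem 1 then forces the quadratic terms of (5.3), that is, $\alpha=-2$ and $\gamma=1$.

*Higher flows*

Each $\Omega$ flow is an evolution equation for $\Phi$, because every derivative allowed in $K_\Omega$ is a derivative of $\Phi$. Any two flows commute. Indeed, their commutator vanishes on all super-solitons, so the symbol of its lowest degree part is zero.

A polynomial symmetry of the third order equation is determined by its linear part, since $(\sum_1^nk_i)^3-\sum_1^nk_i^3\ne0$ for $n\ge2$. The $\Omega$ flows are therefore the flows of the known hierarchies [1–3].

*SUSY Sawada–Kotera and Hirota–Satsuma*

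The factors (2.2) differ from $r_{12}^2$. By Theorem 1, no extension of either equation that has an active direction and the same linear part can have three super-solitons. This excludes the bilinear extensions proposed in [9]. By Theorem 3, the only evolutionary extension of Sawada–Kotera with super-solitons for all $N$ is the trivial one.

Consider now the Tian–Liu equation (3.2). Its one-soliton solution fixes $\Phi=3DW_x$, and its ordinary phase factor is (2.2) with $\beta=0$. Applying $D$ to (3.2) produces the term $-5\Phi_{xxx}\Phi_x$, so its direction is active. It therefore has no three super-solitons, although it has a Lax pair [5]. In particular, the bilinear form asked for in [5] cannot have one $\tau$ function and solutions of the form (3.4) for $N\ge3$.

For nontrivial evolution equations in our class, Hirota integrability therefore implies Lax integrability, and the converse is false. Our results do not restrict representations with several $\tau$ functions, which exist for $\alpha=1,4$ [14]. Equations that violate (H2) also remain open.

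## Appendix 1

We collect the properties of (5.1). Work in one direction and drop the index $a$. The matrix $r_{ij}$ is the special case $\zeta_i=0$. Direct computation gives
$$(D+\Lambda_i+\Lambda_j)X_{ij}=\Lambda_i-\Lambda_j .\tag{A1.1}$$

Fix an index $m$. The function
$$\log X_{im}=\log r_{im}-\frac{2\Lambda_i\Lambda_m}{k_i-k_m}$$
is affine in $\theta$, so adding it to $\eta_i$ gives another affine phase. Let $\Lambda_i'=\Lambda_i+D\log X_{im}$, and let $X'$ be the matrix built from the $\Lambda_i'$. We claim that
$$X_{im}X_{jm}X'_{ij}=X_{ij}-X_{im}+X_{jm}.\tag{A1.2}$$

By (A1.1), $X_{im}\Lambda_i'=\Lambda_i-\Lambda_m-\Lambda_mX_{im}$. Apply $\nabla=D+\Lambda_i+\Lambda_j$ to the two sides of (A1.2), using (A1.1) for both $X$ and $X'$. The left side gives $X_{im}X_{jm}(\Lambda_i'-\Lambda_j')$. Both sides thus give
$$(\Lambda_i-\Lambda_m)X_{jm}-(\Lambda_j-\Lambda_m)X_{im}.$$
Since $\nabla^2=k_i+k_j$ on functions independent of $x$, the claim follows.

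Let $m$ be the last index of $S\cup\{m\}$. In $\mathrm{Pf}_{S\cup\{m\}}(X)$, subtract row and column $m$ from each row and column $i\in S$. The $S\times S$ block becomes the right side of (A1.2).

If $|S|$ is even, the border now has a single nonzero entry, and we expand along it. If $|S|$ is odd, column $m$ serves as a border with entries $X_{im}$. In both cases, taking out the factors $X_{im}$ gives
$$\mathrm{Pf}_{S\cup\{m\}}(X)=\prod_{i\in S}X_{im}\cdot\mathrm{Pf}_S(X').\tag{A1.3}$$

Multiply these identities for $a=1,2$. For the $\tau$ function of Theorem 2 we obtain
$$\tau_N(\eta)=\tau_{N-1}(\eta)+z_Ne_N\,\tau_{N-1}(\eta'),\qquad \eta_i'=\eta_i+\log\mathcal A_{iN}.\tag{A1.4}$$

Each Pfaffian is alternating in its indices. Hence $\mathcal A_S$ is symmetric, and it vanishes when two solitons have the same $k$ and $\zeta$. Its only poles are at $k_i+k_j=0$.

Finally, (A1.4) shows inductively that $\log\mathcal A_S-\sum_{i<j}\log r_{ij}^2$ is quadratic in the $\Lambda$'s. Removing a soliton $m$ replaces $\Lambda_i$ by $\Lambda_i/r_{im}$ plus a multiple of $\Lambda_m$. Removing all solitons other than $i,j$ therefore gives the coefficient of $\Lambda_i^a\Lambda_j^a$ stated in (5.2).

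## Appendix 2

We construct $K_\Omega=K^{(1)}+K^{(2)}+\cdots$ degree by degree, starting from $K^{(1)}=D_1\Omega(\partial_x)W$. Throughout, $W$ is given by (3.4) and (5.1).

Suppose that $K^{(1)},\dots,K^{(N-1)}$ satisfy (H1), and put
$$G=D_1W_t-K^{(1)}-\dots-K^{(N-1)}.$$
Assume that the coefficient of $z_S$ in $G$ vanishes whenever $|S|<N$. Let $\Delta_N$ be the coefficient of $\prod_{i=1}^Nz_ie_i$. It is symmetric, polynomial in the $\Lambda$'s and rational in the $k$'s, with possible poles only at $k_i+k_j=0$.

Let $\hat W=2\log\hat\tau$ be built from a proper subset $T$ of the solitons, and let $G'$ be the linearization of $G$ at $\hat W$. We use two facts.

**(F1)** $G'$ annihilates affine functions of $x,t,\theta$, by (H1).

**(F2)** Let $\delta$ be a first order variation of the amplitudes $\log z_j$ and of the odd constants $\zeta_j^a$, for $j\in T$. Then $G'(\delta\hat W)=\delta(G[\hat W])$, and its coefficient of $z_T$ vanishes by the induction hypothesis.

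*The function $\Delta_N$ has no poles.* Put $\epsilon=k_1+k_2$, keep $k_1,k_3,\dots,k_N$ fixed and generic, and take $T=\{3,\dots,N\}$. Write
$$\tau=\hat\tau+z_1\tau_1+z_2\tau_2+z_1z_2\tau_{12}.$$
Only $\tau_{12}$ is singular at $\epsilon=0$. So the coefficient of $z_1z_2$ in $G$ is $2G'(\tau_{12}/\hat\tau)$ plus regular terms.

Using (A1.4) twice gives $\tau_{12}=\mathcal A_{12}e_1e_2\,\hat\tau(\eta'')$ with affine phases $\eta_j''$. Comparing the terms linear in $z_j$, we find
$$e^{\eta_j''-\eta_j}=\frac{\mathcal A_{12j}}{\mathcal A_{12}}=\prod_{a=1}^2\Big(1+\frac{X^a_{2j}-X^a_{1j}}{X^a_{12}}\Big)=1+O(\epsilon).$$
Hence $\hat\tau(\eta'')=\hat\tau+\epsilon\,\delta\hat\tau+O(\epsilon^2)$, with $\delta$ as in (F2). Moreover,
$$\mathcal A_{12}e_1e_2=\frac{g\,e^{\epsilon\xi}}{\epsilon^2},\qquad \xi=x+\frac{\omega_1+\omega_2}{\epsilon}\,t+\sum_a\theta_a\frac{\zeta_1^a-\zeta_2^a}{k_1-k_2}.$$
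Here $g$ is independent of $x,t,\theta$ and regular at $\epsilon=0$. The affine function $\xi$ is also regular, because $\Omega$ is odd. Therefore
$$\frac{\tau_{12}}{\hat\tau}=\frac{g}{\epsilon^2}\big(1+\epsilon\,\xi+\epsilon\,\delta\log\hat\tau\big)+\text{regular terms}.$$
By (F1) and (F2), the singular terms do not contribute to $\Delta_N$. By symmetry, $\Delta_N$ has no poles at all, so it is a polynomial.

*The polynomial $\Delta_N$ respects (H1).* Take $T=\{2,\dots,N\}$. By (A1.4), the coefficient of $z_1$ in $G$ is
$$2G'\big(e_1\hat\tau(\eta')/\hat\tau\big),\qquad \eta_j'=\eta_j+\log\mathcal A_{1j}.$$
The function $\log\mathcal A_{1j}$ vanishes at $k_1=0$, $\zeta_1^a=0$. To first order in these variables, the argument of $G'$ is therefore $1+\eta_1+\delta\log\hat\tau$. By (F1) and (F2), every monomial of $\Delta_N$ has degree at least two in $(k_1,\Lambda_1^a)$. By symmetry, the same holds for each label.

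So $2^{-N}\Delta_N$ is the symbol of a differential polynomial $K^{(N)}$ satisfying (H1). Subtracting $K^{(N)}$ from $G$ completes the induction step. Each $\Delta_N$ is odd in $\Lambda^1$ and even in $\Lambda^2$, which gives (H2) for the $\Omega$ flow.

*The construction terminates.* Give $k$ weight $1$ and $\Lambda$ weight $1/2$. The $\mathcal A_S$ have weight zero, so by induction the terms of $\Delta_N$ have weight at most $\deg\Omega+1/2$. Each of the $N$ labels contributes weight at least $1$. Hence $\Delta_N=0$ for $N>\deg\Omega$.

*The solution is exact.* We have shown that all squarefree coefficients of $D_1W_t-K_\Omega[W]$ vanish, for any number of solitons. Replace soliton $i$ by $m_i$ identical copies, with amplitudes $z_{i,1},\dots,z_{i,m_i}$. Since $\mathcal A_S$ vanishes on repeated solitons, $\tau$ depends only on the sums $z_i=\sum_lz_{i,l}$.

The coefficient of $\prod_{i,l}z_{i,l}$ is then $\prod_im_i!$ times the coefficient of $\prod_iz_i^{m_i}$. So all Taylor coefficients vanish, and Theorem 2 is proved. ∎
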